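\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hd}{\mathcal{H}^{\delta}_{>0}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Hook lengths in symbols and their general cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A17, 05E10, 20C08, 20C30}
\keywords{Symbols, hook lengths, core, quotient, abacus, Schur elements}

\begin{abstract}
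Bessenrodt, Gramain and Olsson decomposed the multiset of hook lengths of a symbol into the hook lengths of its core and modified hook lengths of its quotient. We determine all the notions of core for which such a decomposition exists. Apart from two degenerate cases, they are the cores obtained by sliding beads along runners which are arithmetic progressions with a common step, each taken with an arbitrary multiplicity. For these cores we construct the quotient. For every other core even the divisibility of the hook products fails. As an application, the factorization of Schur elements into a core part and a quotient part, known in type $A$, is extended to Ariki--Koike algebras of every level.
\end{abstract}

\maketitle

In \cite{BGO} C.~Bessenrodt, J.-B.~Gramain and J.~B.~Olsson attached generalized lengths to the hooks in the $d$-symbols of G.~Malle \cite{Ma}. Their main theorem \cite[Theorem 3.3]{BGO} splits the multiset of these lengths into those of the core and suitably modified lengths of the quotient. It explains the relative hook formula of Malle and Navarro \cite[Theorem 9.1]{MaNa}, and it has an analogue for bar partitions \cite{GO}. Later Jacon and Lecouvey \cite{JL} studied a different core, which governs the blocks of Ariki--Koike algebras. Chlouveraki, Gramain and Jacon \cite{CGJ} proved an inclusion of hook lengths for this core and deduced a divisibility of Schur elements. In type $A$ they obtained more, namely a factorization of the Schur element into those of the core and the quotient.

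Here we treat all cores at once. We allow an {\it arbitrary} set of hooks to be removable, with no invariance under translation, and ask only that the end result $C(S)$ of removing such hooks from a symbol $S$ be well defined. This forces the beads to slide along disjoint runners (Lemma~\ref{runners}). Let $\delta$ be a hook data tuple in the sense of \cite{BGO} for which the hook lengths are non-negative and not identically zero, and let $\Hd(S)$ be the multiset of non-zero lengths. Our main result (Theorems~\ref{decomp} and~\ref{main}) is that, apart from two degenerate cases, the following are equivalent:

\smallskip
$\bullet$ Measured by $\delta$, the runners are arithmetic progressions with a common step, each taken with a constant multiplicity, its {\it width}.

$\bullet$ For all $S$, the multiset $\Hd(S)$ is the union of $\Hd(C(S))$ and the generalized hook lengths of an explicit quotient multipartition.

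$\bullet$ For all $S$, we have $\Hd(C(S))\subseteq\Hd(S)$.

$\bullet$ (For integral $\delta$.) The ratios $\prod\Hd(S)/\prod\Hd(C(S))$ have a common denominator.
\smallskip

The cores in \cite{BGO} have runners of width one, and the theorem of \cite{BGO} is recovered for all data tuples in Remark~\ref{recover}. The core of Jacon and Lecouvey has runners of width $d$. Thus the inclusion in \cite{CGJ} becomes an identity, and the factorization of Schur elements holds in every level, with explicit factors accounting for the change of multicharge (Corollary~\ref{schur}). The converse appears to be new already for partitions, where it characterizes the classical cores (Corollary~\ref{part}).

Section~\ref{s1} relates removal rules to runners. In Section~\ref{s2} we define the quotient and compare the hooks of a symbol with those of its core and quotient. The main result is proved in Section~\ref{s3}. Its consequences for partitions and for Schur elements are drawn in Sections~\ref{s4} and~\ref{s5}.

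\section{On symbols, removal rules and runners}\label{s1}

We write $\N=\{1,2,\ldots\}$, $[d]=\{0,\ldots,d-1\}$ and $x_+=\max(x,0)$. In a union of multisets the multiplicities are added.

A {\it $\beta$-set} is a set $X\subset\Z$ which contains all sufficiently small integers and no sufficiently large ones. The finite $\beta$-sets of \cite{BGO} are brought into this form by adjoining the negative integers, and in examples we omit the negative elements. There is a unique partition $\la$ and a unique integer $x$, the {\it charge} of $X$, such that
\begin{equation}\label{beta}
X=\{\la_u-u+x\mid u\in\N\},\qquad
\Z\setminus X=\{v-1-\la'_v+x\mid v\in\N\},
\end{equation}
where $\la'$ is the conjugate partition; see \cite[I, (1.7)]{Mac}. Exactly $\la_u$ elements of $\Z\setminus X$ lie below the $u$th largest element of $X$.

A {\it $d$-symbol} is a $d$-tuple $S=(X_0,\ldots,X_{d-1})$ of $\beta$-sets with arbitrary charges. We identify it with the subset $\{(a,i)\mid a\in X_i\}$ of the set $\Omega=\Z\times[d]$ of {\it sites}, which we order lexicographically. The sites in $S$ are {\it beads} and the others are {\it spaces}. A {\it hook} in $S$ is a pair $(\alpha,\beta)$ consisting of a bead $\alpha$ and a space $\beta<\alpha$. These are the long and short hooks of \cite{BGO}. To {\it remove} the hook is to move the bead from $\alpha$ to $\beta$. This decreases the number of hooks, which is finite.

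\begin{definition}
A {\it removal rule} is any set $R$ of pairs $(\alpha,\beta)$ of sites with $\alpha>\beta$. Starting from a $d$-symbol $S$, remove hooks belonging to $R$ until none is left. We say that $R$ {\it has cores} if for every $S$ the result is independent of the choices made. It is then called the {\it core} $C(S)$ of $S$.
\end{definition}

A {\it runner system} is a decomposition of $\Omega$ into disjoint non-empty subsets, the {\it runners}. A symbol is {\it flush} if none of its hooks has both sites on the same runner. Any symbol can be made flush by moving finitely many beads along their runners. The result is unique, because two flush symbols meet a given runner in nested sets.

\begin{lemma}\label{runners}
If $R$ has cores, then there is a runner system such that, for every $S$, the core $C(S)$ is the flush symbol obtained from $S$. Every runner system arises in this way.
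\end{lemma}

\pf Write $\beta\preceq\alpha$ if there is a chain $\alpha=\alpha_0,\ldots,\alpha_m=\beta$, $m\ge0$, with all $(\alpha_{j-1},\alpha_j)\in R$. This is a partial order, and a symbol has no hook in $R$ exactly when it is closed downwards under $\preceq$.

Suppose that $\beta,\gamma\preceq\alpha$, where $\beta$ and $\gamma$ are incomparable. Put
$$T=\{\omega\in\Omega\mid \omega<\min(\beta,\gamma)\text{ or }\omega\prec\beta\text{ or }\omega\prec\gamma\}.$$
This symbol is closed downwards and contains neither $\beta$ nor $\gamma$. Hence it contains no site of a chain from $\alpha$ to $\beta$ or to $\gamma$. So in $T\cup\{\alpha\}$ the bead $\alpha$ can be moved to either of them. Both $T\cup\{\beta\}$ and $T\cup\{\gamma\}$ are closed downwards, which contradicts the uniqueness of the core.

Thus two sites with a common upper bound are comparable. Reversing the order and exchanging beads and spaces, we get the same for two sites with a common lower bound. Therefore comparability is an equivalence relation, and $\preceq$ agrees with $\le$ on each class. We take the classes as runners. The removal of a hook in $R$ moves a bead along its runner, and the symbols closed downwards are the flush ones.

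For the last assertion, let $R$ consist of all pairs $\alpha>\beta$ on a common runner. \qed

\begin{example}\label{ex1}
(1) For the core in \cite[Theorem 3.3]{BGO} the runners are the {\it rows} $\Z\times\{i\}$. For the $(\ell,\varepsilon)$-core of \cite{Ma} and \cite[Section 5]{BGO} they are the orbits of the map $(a,i)\mapsto(a+\ell,i+\varepsilon)$, the second entry being read modulo $d$.

(2) Let $e\in\N$, and allow the moves $(a,i)\to(a,i-1)$ for $i>0$ and $(a,0)\to(a-e,d-1)$. The runners are the sets $(r+e\Z)\times[d]$, $r\in[e]$, and a symbol is flush when
$$X_{d-1}\subseteq\cdots\subseteq X_0\subseteq X_{d-1}+e.$$
This is the core of \cite{JL}, with the rows numbered in the opposite direction. We call it the {\it JL-core} for $e$. For $d=2$ and $e=3$ the symbol $S=(\{4,2,1\},\{5,0\})$ has the JL-core $C=(\{2,1,0\},\{2,1\})$.
\end{example}

\section{Hooks in a symbol, its core and its quotient}\label{s2}

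For partitions $\la,\mu$ and $u,v\in\N$ we put, as in \cite{CJ},
$$h^{\la,\mu}(u,v)=\la_u-u+\mu'_v-v+1.$$
We write $(u,v)\in\la$ if $v\le\la_u$. For such a node $h^{\la,\la}(u,v)$ is the usual hook length.

We begin with two $\beta$-sets. The next lemma is not new. It is a form of \cite[Proposition 2.2]{BGO}, and the matching in its proof is essentially that of \cite[Proposition 2.1.7]{CGJ}.

\begin{lemma}\label{two}
Let $X,Y$ be $\beta$-sets with partitions $\la,\mu$ and charges $x,y$. For $t\in\Z$ we have
\begin{align*}
|X\setminus(Y+t)|=(x-y-t)_+&+|\{(u,v)\in\la\mid h^{\la,\mu}(u,v)+x-y=t\}|\\
&+|\{(u,v)\in\mu\mid h^{\mu,\la}(u,v)+y-x=-t\}|.
\end{align*}
\end{lemma}

\pf Replacing $Y$ by $Y+t$, we may take $t=0$. Consider the walk
$$f(a)=|\{b<a\mid b\notin X\}|-|\{b<a\mid b\notin Y\}|,\qquad a\in\Z.$$
It equals $0$ for $a\ll0$ and $y-x$ for $a\gg0$. From $a$ to $a+1$ it steps down if $a\in X\setminus Y$, steps up if $a\in Y\setminus X$, and is constant otherwise.

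By \eqref{beta}, the elements $a\in X\setminus Y$ correspond to the pairs $(u,v)\in\N^2$ with $h^{\la,\mu}(u,v)+x-y=0$. Here $a$ is the $u$th largest element of $X$ and the $v$th smallest element of $\Z\setminus Y$, so that $f(a+1)=\la_u-v$. Hence the second term of the formula counts the down steps ending at a level $\ge0$. In the same way the third term counts the up steps ending at a level $\le0$.

For $j\ge1$ the steps between the levels $1-j$ and $-j$ alternate, beginning with a down step. Match each up step with the down step before it. One down step is left over if $j\le x-y$, and none otherwise. This gives the first term. \qed

\medskip

We call a runner system {\it layered} if it has finitely many runners, and each runner $r$ is cut into consecutive blocks
$$\cdots<r(-1)<r(0)<r(1)<\cdots$$
of the same finite size $w_r\ge1$. The blocks are the {\it layers} and $w_r$ is the {\it width} of $r$. For the rest of this section we fix a layered system and a symbol $S$ with core $C$.

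A runner of width $w$ could be cut into $w$ runners of width one, but the passage to the core moves beads between them. We avoid this by distributing the beads according to their rank on the runner.

\begin{definition}\label{quot}
For a runner $r$ of width $w$, let $b_1\ge b_2\ge\cdots$ be the layer numbers of the beads of $S$ on $r$, listed with repetitions. Put
$$Y_{r,p}=\{b_p,\,b_{p+w},\,b_{p+2w},\ldots\},\qquad 1\le p\le w.$$
Let $I$ be the set of all these pairs $(r,p)$. The {\it quotient} of $S$ is the family $(Y_\iota)_{\iota\in I}$.
\end{definition}

A similar cyclic distribution, applied to the parts of partitions, is used for questions of Schur positivity in \cite{LPP}. Note that the quotient records only the number of beads in each layer, so it does not determine $S$ in general.

\begin{lemma}\label{deal}
{\rm(1)} Each $Y_{r,p}$ is a $\beta$-set. The layer $r(n)$ contains $|\{p\mid n\in Y_{r,p}\}|$ beads and $|\{p\mid n\notin Y_{r,p}\}|$ spaces.

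{\rm(2)} If $y_\iota$ is the charge of $Y_\iota$, then the quotient of $C$ is $(\Z_{<y_\iota})_{\iota\in I}$. In particular the charges $y_\iota$ depend only on $C$.
\end{lemma}

\pf (1) The indices $u$ with $b_u=n$ form an interval of at most $w$ integers, and of exactly $w$ integers if $n\ll0$. So they are distinct modulo $w$, and for $n\ll0$ they represent all classes.

(2) Let $b^\circ_1\ge b^\circ_2\ge\cdots$ be the list for $C$. On $r$, the symbols $S$ and $C$ agree below some layer and have equally many beads from that layer on. Hence $b^\circ_u=b_u$ for large $u$, and the two quotients have the same charges. The beads of $C$ occupy consecutive sites of $r$, so $b^\circ_{u+w}=b^\circ_u-1$ for all $u$. \qed

\medskip

Let $\nu^\iota$ be the partition of $Y_\iota$. We call $\boldsymbol\nu=(\nu^\iota)_{\iota\in I}$ the {\it quotient multipartition} of $S$.

For runners $r,s$, possibly equal, and $t\in\Z$, let $N^t_{rs}(S)$ be the number of pairs consisting of a bead in some layer $r(n)$ and a space in $s(n-t)$. Let $G^t_{rs}$ be the number of triples $(\iota,\kappa,(u,v))$ with $\iota=(r,p)\in I$, $\kappa=(s,p')\in I$, $(u,v)\in\nu^\iota$ and
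$$h^{\nu^\iota,\nu^\kappa}(u,v)+y_\iota-y_\kappa=t.$$

\begin{prop}\label{key}
For all runners $r,s$ and all $t\in\Z$ we have
$$N^t_{rs}(S)=N^t_{rs}(C)+G^t_{rs}+G^{-t}_{sr}.$$
\end{prop}

\pf By Lemma~\ref{deal},
$$N^t_{rs}(S)=\sum_{p,p'}|Y_{r,p}\setminus(Y_{s,p'}+t)|,\qquad
N^t_{rs}(C)=\sum_{p,p'}(y_{r,p}-y_{s,p'}-t)_+.$$
Now apply Lemma~\ref{two} to each term of the first sum. \qed

\begin{example}\label{ex2}
We continue Example~\ref{ex1}(2), with the layers $r(n)=\{r+3n\}\times[2]$. On runner $0$ the layer numbers of the beads are $0,-1,-1,\ldots$, and on runners $1$ and $2$ they are $1,0,-1,-1,\ldots$. The quotient is $(\{0\},\emptyset,\{1\},\{0\},\{1\},\{0\})$. Thus
$$\boldsymbol\nu=(\emptyset,\emptyset,(1),\emptyset,(1),\emptyset),\qquad (y_\iota)=(1,0,1,1,1,1).$$
\end{example}

\section{Hook length functions and arithmetic runners}\label{s3}

A {\it $d$-hook data tuple} \cite[Section 3]{BGO} is a tuple $\delta=(c_0,\ldots,c_{d-1};k)$ of real numbers with $k\ge0$. We give the site $(a,i)$ the {\it position}
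$$\pi(a,i)=ka+c_i.$$
The {\it $\delta$-length} of a hook $(\alpha,\beta)$ is then $\pi(\alpha)-\pi(\beta)$.

\begin{rem}\label{recover}
Proposition~\ref{key} contains \cite[Theorem 3.3]{BGO} for every $\delta$. Take the rows as runners and the sites as layers. Let $x_i$ be the charge of $X_i$, and let $Q$ be a symbol with the same partitions as $S$ and with equal charges. Call $(t,i,j)$ positive if $t>0$, or if $t=0$ and $i>j$. For such a triple, $N^t_{ij}$ counts the hooks $((a,i),(a-t,j))$, which we say have type $(t,i,j)$.

Put $m=t-x_i+x_j$. Exactly one of $(m,i,j)$ and $(-m,j,i)$ is positive, and passing to it permutes the positive triples. By the proposition, applied to $S$ and to $Q$, the number of hooks of that type in $Q$ is $N^t_{ij}(S)-N^t_{ij}(C)$. For the tuple $\delta_S=(c_0+kx_0,\ldots,c_{d-1}+kx_{d-1};k)$ their length is $kt+c_i-c_j$ in the first case and its negative in the second. This is the theorem of \cite{BGO} with its sign rule.
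\end{rem}

From now on $\delta$ is {\it monotone}, by which we mean
$$k>0\qquad\text{and}\qquad c_0\le c_1\le\cdots\le c_{d-1}\le c_0+k.$$
Equivalently, the hook lengths are non-negative and not identically zero. Both tuples used in the applications in \cite{BGO} are monotone: the partition tuple $(0,1,\ldots,d-1;d)$ and the minimal tuple $(0,\ldots,0;1)$. The map $\pi$ is now weakly increasing, and at most $d$ sites have any given position. The multiset $\Hd(S)$ of non-zero hook lengths consists of all the positive differences $\pi(\alpha)-\pi(\beta)$ with $\alpha\in S$, $\beta\notin S$.

For $U\subseteq\Omega$ and $z\in\R$, let $n_U(z)$ be the number of sites of $U$ with position $z$.

\begin{definition}
A runner system is {\it $\delta$-arithmetic} with {\it step} $L>0$ if for each runner $r$ there are $\gamma_r\in\R$ and $w_r\in\N$ such that $n_r$ equals $w_r$ on $\gamma_r+L\Z$ and vanishes elsewhere. It is {\it $\delta$-degenerate} if there is only one runner, or if $\pi$ is constant on each runner.
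\end{definition}

In the first degenerate case the core has no hooks, and in the second it has the same non-zero hook lengths as $S$. An arithmetic system has finitely many runners, since each has a position in $[0,L)$. It is layered by $r(n)=r\cap\pi^{-1}(\gamma_r+nL)$, so Definition~\ref{quot} applies.

For any multipartition $\boldsymbol\nu=(\nu^\iota)_{\iota\in I}$ and real numbers $\sigma=(\sigma_\iota)_{\iota\in I}$, we let $\cG(\boldsymbol\nu;\sigma,L)$ be the multiset of the non-zero numbers among
$$|L\,h^{\nu^\iota,\nu^\kappa}(u,v)+\sigma_\iota-\sigma_\kappa|,\qquad \iota,\kappa\in I,\quad (u,v)\in\nu^\iota.$$

\begin{theorem}\label{decomp}
Let $\delta$ be monotone and let the runners be $\delta$-arithmetic with step $L$. Let $S$ be a $d$-symbol with core $C$ and quotient multipartition $\boldsymbol\nu$, and put $\sigma_{r,p}=\gamma_r+Ly_{r,p}$. Then $\sigma$ depends only on $C$, and
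$$\Hd(S)=\Hd(C)\cup\cG(\boldsymbol\nu;\sigma,L).$$
\end{theorem}

\pf The first assertion follows from Lemma~\ref{deal}(2). Fix $h>0$ and sum the identity of Proposition~\ref{key} over all $(r,s,t)$ with $Lt+\gamma_r-\gamma_s=h$. The terms $N^t_{rs}$ give the multiplicities of $h$ in $\Hd(S)$ and $\Hd(C)$. The terms $G^t_{rs}$ count the triples for which $L\,h^{\nu^\iota,\nu^\kappa}(u,v)+\sigma_\iota-\sigma_\kappa$ equals $h$, and the terms $G^{-t}_{sr}$ count those for which it equals $-h$. \qed

\medskip

We turn to the converse, so the runner system is now arbitrary. A {\it gap} of a runner $r$ is a pair $\xi<\eta$ of consecutive elements of $\pi(r)$, and its {\it size} is $\eta-\xi$. We shall only need symbols which differ from their core by one bead.

\begin{lemma}\label{test}
Let $\xi<\eta$ be a gap of $r$ of size $L$, let $U$ be a union of runners other than $r$, and let $\theta<\xi$. Let $\mathcal P$ be the multiset of positions in $[\theta,\xi)$ of the sites of $U$. Then there is a symbol $S$ with core $C$ such that
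$$\Hd(S)\cup\{\xi-z\mid z\in\mathcal P\}=\Hd(C)\cup\{\eta-z\mid z\in\mathcal P\}\cup\mathcal E,$$
where $\mathcal E$ is a multiset of numbers in $(0,L]$, each of multiplicity at most $d$.
\end{lemma}

\pf The symbol
$$C=\{\omega\in U\mid\pi(\omega)<\theta\}\cup\{\omega\notin U\mid\pi(\omega)\le\xi\}$$
is flush. Choose sites $\alpha,\beta\in r$ with positions $\xi,\eta$. Then $S=(C\setminus\{\alpha\})\cup\{\beta\}$ has core $C$, and we need only compare the hooks involving $\alpha$ or $\beta$.

In both symbols $\mathcal P$ is the multiset of positions below $\xi$ of the spaces. No bead of $C$ has position greater than $\xi$. So in $C$ the non-zero lengths in question are the $\xi-z$, $z\in\mathcal P$. In $S$ the only bead with position greater than $\xi$ is $\beta$. So the non-zero lengths in question are the $\eta-z$, where $z<\eta$ is the position of a space. The spaces with $\xi\le z<\eta$ contribute $\mathcal E$. \qed

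\medskip

To pass from multisets to their products we use an arithmetic lemma.

\begin{lemma}\label{int}
Let $K,L\in\N$ and $m_1,m_2,\ldots\in\{0,\ldots,d\}$. Suppose that
$$P_J=K\prod_{j=1}^J\Big(\frac{j+L}{j}\Big)^{m_j}$$
is an integer for every $J$. Then $m_{j+L}=m_j$ for all large $j$.
\end{lemma}

\pf Put
$$A_J=\prod_{j=J+1}^{J+L}j^{m_j},\qquad A'_J=\prod_{j=J+1}^{J+L}(j+L)^{m_j},\qquad M_J=\sum_{j=J+1}^{J+L}m_j,$$
and $\rho_J=P_J/A_J=P_{J+L}/A'_J$. The denominator of $\rho_J$ divides $\gcd(A_J,A'_J)$. Each of $A_J$ and $A'_J$ is written as a product of at most $dL$ factors, and a factor of $A'_J$ exceeds a factor of $A_J$ by a number between $1$ and $2L-1$. Since $\gcd(\prod_i a_i,\prod_j b_j)$ divides $\prod_{i,j}\gcd(a_i,b_j)$, the numbers $\rho_J$ have the common denominator $((2L)!)^{(dL)^2}$.

From the definitions we get
$$\rho_{J+1}/\rho_J=(J+L+1)^{m_{J+1}-m_{J+L+1}}=(J+L+1)^{M_J-M_{J+1}}.$$
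Let $M=\limsup M_J$, and choose $J_0$ with $M_J\le M$ for all $J\ge J_0$. The set $\mathcal J=\{J\ge J_0\mid M_J=M\}$ is infinite. For $J<J'$ in $\mathcal J$, multiplying the above ratios gives
$$\frac{\rho_{J'}}{\rho_J}=\prod_{J<j<J'}\Big(\frac{j+L}{j+L+1}\Big)^{M-M_j}\le1,$$
with equality only if $M_j=M$ for $J<j<J'$. A weakly decreasing sequence of positive numbers with a common denominator is eventually constant. Hence $M_j=M$ for all large $j$, and then $m_{j+L}-m_j=M_j-M_{j-1}=0$. \qed

\medskip

Consider the following two conditions.

\smallskip
\noindent(Inc)\quad $\Hd(C(S))\subseteq\Hd(S)$ for all $d$-symbols $S$.

\smallskip
\noindent(Div)\quad The entries of $\delta$ are integers, and there is $K\in\N$ such that $\prod\Hd(C(S))$ divides $K\prod\Hd(S)$ for all $d$-symbols $S$.
\smallskip

We say that $L$ {\it recurs upwards} in $r$ if $r$ has gaps $\xi<\xi+L$ with $\xi$ arbitrarily large. Recurrence downwards is defined similarly.

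\begin{prop}\label{period}
Assume {\rm(Inc)} or {\rm(Div)}. Let $L$ be the size of a gap of $r$, and let $U$ be a union of runners other than $r$.

{\rm(a)} We have $n_U(z+L)=n_U(z)$ whenever $|z|$ is sufficiently large.

{\rm(b)} If $L$ recurs upwards in $r$, then $n_U(z)\le n_U(z+L)$ for all $z$. If $L$ recurs downwards in $r$, then $n_U(z)\le n_U(z-L)$ for all $z$.
\end{prop}

\pf Reflect the sites by $(a,i)\mapsto(-a,d-1-i)$, exchange beads and spaces, and replace $\delta$ by $(-c_{d-1},\ldots,-c_0;k)$. This negates the positions and preserves hook lengths and the hypotheses. So it is enough to prove (a) for $z\ll0$ and the first half of (b). Let $\xi<\xi+L$ be a gap of $r$.

{\it Assume} (Inc). Let $z<\xi-L$ and apply Lemma~\ref{test} with $\theta=z$. The number $\xi-z>L$ does not occur in $\mathcal E$. Its multiplicity in $\Hd(S)$ minus its multiplicity in $\Hd(C)$ is therefore $n_U(z+L)-n_U(z)$. Thus
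$$n_U(z+L)-n_U(z)\ge0\qquad\text{for all }z<\xi-L,$$
which gives (b). The sum of these non-negative integers over any interval $z_0\le z<\xi-L$ telescopes, and is at most the number of sites with position in $[\xi-L,\xi)$. So only finitely many of them are non-zero, which gives (a).

{\it Assume} (Div). All positions are now integers, and in Lemma~\ref{test} the product $\prod\mathcal E$ divides $(L!)^d$. With $K_1=K(L!)^d$ we obtain
\begin{equation}\label{ratio}
K_1\prod_{\theta\le v<\xi}\Big(\frac{\xi+L-v}{\xi-v}\Big)^{n_U(v)}\in\Z
\qquad\text{for all }\theta<\xi.
\end{equation}
Lemma~\ref{int} with $m_j=n_U(\xi-j)$ gives (a) for $z\ll0$, and hence by reflection also for $z\gg0$.

For (b), fix $z\in\Z$ and choose an integer $z_1\ge z$ with $n_U(v+L)=n_U(v)$ for all $v>z_1$. Define the rational function
$$F(T)=\prod_{z-L\le v<z}(T-v)^{n_U(v+L)}\prod_{z\le v\le z_1}(T-v)^{n_U(v+L)-n_U(v)}.$$
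Take $\theta=z$ and a gap of size $L$ with $\xi>z_1+L$. Shifting the index in the numerator by $L$, we see that the product in \eqref{ratio} equals
$$F(\xi)\Big/\prod_{\xi-L\le v<\xi}(\xi-v)^{n_U(v)}.$$
Hence $K_1F(\xi)\in\Z$ for arbitrarily large integers $\xi$. Write $F=F_0+F_1$, where $F_0\in\mathbb Q[T]$ and $F_1$ vanishes at infinity. At these $\xi$ the values of $F_1$ have a common denominator and tend to $0$, so $F_1=0$. Thus $F$ has no pole at $z$, which means that $n_U(z+L)\ge n_U(z)$. \qed

\begin{theorem}\label{main}
Let $\delta$ be a monotone $d$-hook data tuple, and let $R$ be any removal rule which has cores. Then {\rm(Inc)} holds if and only if the runners of $R$ are $\delta$-arithmetic or $\delta$-degenerate. If the entries of $\delta$ are integers, these conditions are also equivalent to {\rm(Div)}.
\end{theorem}

\pf Degenerate systems satisfy (Inc) trivially, and arithmetic systems satisfy it by Theorem~\ref{decomp}. For integral $\delta$, (Inc) implies (Div) with $K=1$.

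Now assume (Inc) or (Div), and that the system is not degenerate. Then there are at least two runners, and some runner $r_0$ has a gap, of size $L_0$ say. We refer to the two parts of Proposition~\ref{period} as (a) and (b).

\smallskip
{\it Step 1. There are finitely many runners.} By (a), an infinite runner other than $r_0$ has a position in $[z,z+L_0)$ either for all $z\gg0$ or for all $z\ll0$. The number of sites with position in such an interval is bounded independently of $z$. So there are finitely many infinite runners.

Suppose there were infinitely many finite runners. Only finitely many runners have a position in a given bounded interval. So we could choose finite runners $s_1,s_2,\ldots$, different from $r_0$, with
$$\min_{\omega\in s_{j+1}}|\pi(\omega)|>L_0+\max_{\omega\in s_j}|\pi(\omega)|\qquad\text{for all }j.$$
Let $U$ be their union and let $z$ be a position of $s_j$ of largest absolute value. Then $n_U(z)>0$, while $n_U$ vanishes at $z+L_0$ or at $z-L_0$. For large $j$ this contradicts (a).

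\smallskip
{\it Step 2. Every runner is unbounded in both directions.} By Step 1 some runner is unbounded above. If this holds for a runner $s\ne r_0$, then $n_s(z)$ has period $L_0$ for $z\gg0$, by (a). Otherwise $r_0$ contains all large sites, and $n_{r_0}(z)$ has period $k$ for $z\gg0$. In either case there is a runner in which some gap size recurs upwards. By (b), all the other runners are unbounded above as well. The same argument applies downwards.

\smallskip
{\it Step 3. The system is arithmetic.} Every runner now has gaps. Let $r\ne s$ be any two runners. By (a), each gap size of $r$ is a period of $n_s$ outside a bounded interval. It follows that some gap size recurs upwards in $s$ and some gap size recurs downwards. It also follows that every size which recurs in $s$, in either direction, is at most every gap size of $r$. Exchanging $r$ and $s$, we conclude that all the recurring sizes in all the runners are equal to one number $L$.

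Thus $L$ recurs in both directions in $r$, and (b) gives $n_s(z)\le n_s(z\pm L)$ for all $z$. So $n_s$ has period $L$ on the whole of $\R$. Then every gap size of $s$ recurs, and hence equals $L$. Therefore $\pi(s)$ is a coset of $L\Z$ on which $n_s$ is constant. \qed

\section{Partition data tuples and cores of partitions}\label{s4}

For the partition data tuple, $\pi$ is an order preserving bijection from $\Omega$ to $\Z$. It turns a $d$-symbol into a $\beta$-set, and the $\delta$-lengths into the multiset $\cH(\la)$ of usual hook lengths of its partition $\la$. So we may take $d=1$ and $\delta=(0;1)$. Let $\chi_\la$ be the irreducible character of the symmetric group labelled by $\la$.

\begin{cor}\label{part}
Let $R$ be a removal rule for $\beta$-sets which has cores. For a $\beta$-set $X$ of any charge, let $\la$ and $\mu$ be the partitions of $X$ and of $C(X)$. The following are equivalent.

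{\rm(1)} Either $R$ is empty, or there is $\ell\in\N$ such that $\mu$ is the $\ell$-core of $\la$ for all $X$.

{\rm(2)} $\cH(\mu)\subseteq\cH(\la)$ for all $X$.

{\rm(3)} As $X$ varies, the rational numbers
$$\frac{|\la|!\,\chi_\mu(1)}{|\mu|!\,\chi_\la(1)}$$
have a common denominator.
\end{cor}

\pf By the hook formula, the number in (3) is $\prod\cH(\la)/\prod\cH(\mu)$. Since $\pi$ is a bijection onto $\Z$, the runners of an arithmetic system are the residue classes modulo some $\ell\in\N$. A degenerate system has either one runner, so that $\ell=1$, or only runners with one site, so that $R$ is empty. Now apply Theorem~\ref{main}. \qed

\medskip

Thus a relative hook formula with an integral cofactor, as in \cite[Theorem 9.1]{MaNa} and \cite[Section 4]{BGO}, exists for the classical cores only.

\begin{example}
Take the two runners $\{0,1\}+4\Z$ and $\{2,3\}+4\Z$. They describe the JL-core for $d=e=2$, measured by the partition data tuple. The $\beta$-set $\{9,5,4,2,1,0\}$ has the core $\{8,5,4,2,1,0\}$. The partitions are $(4,1,1)$ and $(3,1,1)$, with hook products $72$ and $20$, so divisibility fails. For the minimal data tuple the same runners are arithmetic, as we now use.
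\end{example}

\section{Minimal data tuples and Schur elements}\label{s5}

Let $\delta=(0,\ldots,0;1)$, so that $\pi(a,i)=a$. Let $S$ be a $d$-symbol with partitions $\boldsymbol\la=(\la^0,\ldots,\la^{d-1})$ and charges $\mathbf x=(x_0,\ldots,x_{d-1})$. Let $\cB(\mathbf x)$ be the multiset in which $t\in\N$ has multiplicity $\sum_{i,j}(x_i-x_j-t)_+$. It is empty when the charges differ by at most one. Summing Lemma~\ref{two} over all pairs of rows gives
\begin{equation}\label{rows}
\Hd(S)=\cB(\mathbf x)\cup\cG(\boldsymbol\la;\mathbf x,1).
\end{equation}

The runners of the JL-core for $e$ are $\delta$-arithmetic with step $e$, with $w_r=d$ and $\gamma_r=r$ for $r\in[e]$. The quotient multipartition thus has $de$ components. We apply Theorem~\ref{decomp} and use \eqref{rows} for both $S$ and its core. This proves the following.

\begin{theorem}\label{JLthm}
Let $S$ be a $d$-symbol with partitions $\boldsymbol\la$ and charges $\mathbf x$, and let $e\in\N$. Let its JL-core have partitions $\boldsymbol\la^\circ$ and charges $\mathbf x^\circ$. Let $\boldsymbol\nu$ be its quotient multipartition and put $\sigma_{r,p}=r+ey_{r,p}$. Then
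$$\cG(\boldsymbol\la;\mathbf x,1)\cup\cB(\mathbf x)=
\cG(\boldsymbol\la^\circ;\mathbf x^\circ,1)\cup\cB(\mathbf x^\circ)\cup\cG(\boldsymbol\nu;\sigma,e).$$
\end{theorem}

Consider the Ariki--Koike algebra with parameters $q$ and $(Q_\iota)_{\iota\in I}$, and any multipartition $\boldsymbol\nu=(\nu^\iota)_{\iota\in I}$ of $n$. By \cite[Theorem 3.2]{CJ}, the Schur element of $\boldsymbol\nu$ is, up to a sign and a power of $q$, equal to $(q-1)^{-n}$ times
$$\prod_{\iota,\kappa\in I}\ \prod_{(u,v)\in\nu^\iota}\big(q^{h^{\nu^\iota,\nu^\kappa}(u,v)}Q_\iota Q_\kappa^{-1}-1\big).$$
For $L\in\N$ and integers $\sigma_\iota$, substitute $q^L$ for $q$ and $q^{\sigma_\iota}$ for $Q_\iota$ in the displayed product, and omit the factors which vanish. We call the result the {\it reduced Schur element} $\tilde s(\boldsymbol\nu;\sigma,L)$. Writing $\doteq$ for equality up to a unit of $\Z[q,q^{-1}]$, we have
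$$\tilde s(\boldsymbol\nu;\sigma,L)\doteq\prod_{g\in\cG(\boldsymbol\nu;\sigma,L)}(q^g-1).$$
Put $D(\mathbf x)=\prod_{t\in\cB(\mathbf x)}(q^t-1)$. Theorem~\ref{JLthm} then takes the following form.

\begin{cor}\label{schur}
For all $d,e\in\N$ and all multicharges $\mathbf x$ we have
$$\tilde s(\boldsymbol\la;\mathbf x,1)\doteq
\frac{D(\mathbf x^\circ)}{D(\mathbf x)}\;\tilde s(\boldsymbol\la^\circ;\mathbf x^\circ,1)\;\tilde s(\boldsymbol\nu;\sigma,e).$$
\end{cor}

For $d=1$ we have $D=1$, and no factor is omitted because the $\sigma_\iota$ are distinct modulo $e$. Up to normalization this is the type $A$ factorization of \cite{CGJ}. For $d>1$ the factors $D$ are needed. For instance, if $e=3$ then $(\{6,3,0\},\{2,1,0\})$ has the JL-core $(\{3,2,1,0\},\{3,0\})$, and $D(\mathbf x^\circ)/D(\mathbf x)=q-1$.

\begin{example}
We return to $S=(\{4,2,1\},\{5,0\})$ and $e=3$ from Examples~\ref{ex1} and~\ref{ex2}. Here $\boldsymbol\la=((2,1,1),(4))$, $\boldsymbol\la^\circ=(\emptyset,(1,1))$ and $\mathbf x=\mathbf x^\circ=(3,2)$. With exponents denoting multiplicities,
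$$\Hd(S)=\{1^5,2^4,3^2,4^2,5\},\qquad \Hd(C)=\{1^2,2^2\}.$$
We have $\sigma=(3,0,4,4,5,5)$. The table lists the numbers $3h^{\nu^\iota,\nu^\kappa}(1,1)+\sigma_\iota-\sigma_\kappa$ for the two nodes of $\boldsymbol\nu$.
$$\begin{array}{c|rrrrrr}
\iota\,\backslash\,\kappa&(0,1)&(0,2)&(1,1)&(1,2)&(2,1)&(2,2)\\ \hline
(1,1)&1&4&3&0&2&-1\\
(2,1)&2&5&4&1&3&0
\end{array}$$
Thus $\cG(\boldsymbol\nu;\sigma,3)=\{1^3,2^2,3^2,4^2,5\}$, which is the complement of $\Hd(C)$ in $\Hd(S)$. As the multicharge is unchanged, the reduced Schur element of $\boldsymbol\la$ is, up to a unit, the product of those of $\boldsymbol\la^\circ$ and $\boldsymbol\nu$.
\end{example}

\end{document}
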